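\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\cod}{codim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tor}{Tor}
\newenvironment{pf}{\par\noindent{\bf Proof: }}{\hfill$\Box$\par\medskip}

\begin{document}
\title{A short proof of Werner's formula for non-Archimedean intersection
indices on projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\medskip

Werner proved that the intersection number of properly meeting linear cycles
on a projective space over a $p$-adic ring is a distance in the Bruhat-Tits
building for $PGL(n)$. We give a short proof: the two numbers are the length
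and the exponent of one cyclic module. The same proof gives her formula for
intersections of positive dimension.

\bigskip
\centerline{\bf R\'esum\'e}
\medskip

D'apr\`es Werner, le nombre d'intersection de cycles lin\'eaires qui se
coupent proprement est une distance dans un immeuble. Nous en donnons une
preuve courte: ces deux nombres sont la longueur et l'exposant d'un m\^eme
module monog\`ene.

\bigskip
\centerline{{\bf MSC} (2020): 14C17, 14G40, 20E42}
\centerline{{\bf Keywords:} linear cycles, elementary divisors, Bruhat-Tits building}

\section{Introduction}

This paper gives a new proof of Werner's formulas \cite{we1}, which compute
intersections of linear cycles by distances in the Bruhat-Tits building for
$PGL(n)$. They extend a formula of Manin \cite{ma} for the projective line.
The original proof is a long computation with block matrices, and at the end
of \cite{we1} Werner asks for a conceptual one.

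Here are the formulas. Let $R$ be a discrete valuation ring with fraction
field $K$, residue field $k$ and prime element $\pi$. (In \cite{we1}, $K$ is
finite over $\Q_p$; this will not be needed.) Let $M$ be a lattice in an
$n$-dimensional $K$-vector space $V$, and $\{M\}$ the corresponding vertex of
the building for $PGL(V)$. Suppose that the linear cycles
$\PP(N_1),\ldots,\PP(N_d)$ meet properly on $\PP(M)$ and that their
codimensions add up to $n$. With $L_j=\bigcap_{i\ne j}N_i$, let $F$ be the set
of vertices $\{\pi^{e_1}L_1+\ldots+\pi^{e_d}L_d\}$, where $e_j\in\Z$. Then
\cite[Theorem 5.1]{we1} states that
\[
\langle \PP(N_1),\ldots,\PP(N_d)\rangle=\dist(\{M\},F).
\]
If the codimensions add up to less than $n$, a similar distance is the
multiplicity of the vertical part of the intersection cycle. This is
\cite[Theorem 5.2]{we1}. We prove both statements at once in
Theorem~\ref{main}.

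The idea is to read off both sides from the module
\[
C=\operatorname{coker}\bigl(M\longrightarrow M/N_1\oplus\ldots\oplus M/N_d\bigr).
\]
Proper intersection means that $C\simeq R/\pi^m$ for some $m$
(Lemma~\ref{normal}). The scheme-theoretic intersection then has equations
$x_1=\ldots=x_{c-1}=\pi^mx_c=0$, which gives the multiplicity $m$
(Theorem~\ref{cycle}). On the other side, a version of the Chinese remainder
theorem shows that $\dist(\{M\},F)$ is the exponent of $C$, that is, the least
$r\ge0$ with $\pi^rC=0$ (Lemma~\ref{exponent}). This is $m$ again.

The Chinese remainder argument takes a few lines and replaces the block matrix
computation. We also avoid the determinant formula \cite[Theorem 3.4]{we1},
and with it Chow groups with supports and excess intersections. Besides
Serre's definition of the intersection product, we use the elementary divisor
theorem, Krull's height theorem, and the exactness of the Koszul complex of a
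system of parameters in a regular local ring.

Some ingredients have precedents. The map defining $C$ is the transpose of
Werner's coordinate matrix. The proof of her Theorem 3.4 also follows a
horizontal and a vertical component through an induction, and the proof of her
Theorem 5.1 identifies $\{L_1+\ldots+L_d\}$ as a nearest vertex of $F$. For two
cycles of complementary dimension, the intersection number is written as the
valuation of a determinant in \cite[Section 3]{we2}, and recently, with another
proof, by Bakker and Sert\"oz \cite[Section 4]{bs}. They work with the map
$N_1\to M/N_2$, whose cokernel is our $C$ for $d=2$. For the relation between
elementary divisors and the distance of two vertices, see also Lachman
\cite{la}. We know of no earlier proof of Werner's general formula other than
her own. No result of these papers is used in our proof.

\section{Intersection theory}

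We recall Serre's intersection product \cite[Chapter V]{se} on a projective
space $\Omega$ over $R$.

Let $A$ be a regular local ring, and let $E$ and $G$ be finitely generated
$A$-modules such that $E\otimes_AG$ has finite length. Writing $l$ for length,
put
\[
\chi(E,G)=\sum_i(-1)^i\,l\bigl(\Tor_i^A(E,G)\bigr).
\]
By the long exact sequence for $\Tor$, this is additive along finite
filtrations of $E$.

Integral closed subschemes $Y_1,\ldots,Y_d$ of $\Omega$ \emph{meet properly}
if all irreducible components of $\bigcap Y_i$ have codimension
$\sum\cod Y_i$. The intersection may be empty. For two such subschemes one sets
\[
Y_1\cdot Y_2=\sum_W\chi(\cO_{Y_1,w},\cO_{Y_2,w})\,W .
\]
Here $W$ runs through the components of $Y_1\cap Y_2$, the point $w$ is the
generic point of $W$, and $\chi$ is taken over $\cO_{\Omega,w}$. The product is
extended bilinearly, and products of several factors are formed from left to
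right. If $Y_1\cdot\ldots\cdot Y_d=\sum n_PP$ is a sum of closed points, the
intersection number is
\[
\langle Y_1,\ldots,Y_d\rangle=\sum n_P\,[k(P):k].
\]

The cycle of a closed subscheme $Z$ is $[Z]=\sum_W l(\cO_{Z,w})\,W$, where $W$
runs through the components of $Z$. We will compare such cycles with products
by means of the following standard fact.

\begin{lem}\label{koszul}
If $f_1,\ldots,f_p,g_1,\ldots,g_q$ is a system of parameters of a regular
local ring $A$, then $\chi(A/(f),A/(g))=l(A/(f,g))$.
\end{lem}

\begin{pf}
A system of parameters of $A$, taken in any order, is a regular sequence
\cite[Theorems 17.4 and 17.8]{mat}. So $g$ is regular both on $A$ and on
$A/(f)$. The Koszul complex of a sequence that is regular on a module has no
higher homology with coefficients in that module \cite[Theorem 16.5]{mat}.
Hence the Koszul complex of $g$ is a free resolution of $A/(g)$, and
$\Tor_i^A(A/(f),A/(g))=0$ for $i>0$.
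\end{pf}

\section{Linear cycles}

Fix a lattice $M$ in $V$; lattices always have full rank. Put
$\PP(M)=\operatorname{Proj}\operatorname{Sym}M^\ast\simeq\PP^{n-1}_R$. We write
$V_+(\ldots)$ for the closed subscheme defined by a list of homogeneous
elements, and we denote base change by a subscript $K$ or $k$.

A submodule $N\subset M$ is \emph{split} if $M/N$ is torsion free.
Equivalently, $N$ is a direct summand, or $M\cap N_K=N$. The \emph{linear
cycle} $\PP(N)\subset\PP(M)$ is then defined by the linear forms in
$(M/N)^\ast\subset M^\ast$. It is empty if $N=0$, and otherwise it is integral
of codimension $\rk M/N$.

Let $N_1,\ldots,N_d$ be split submodules different from $0$ and $M$, where
$d\ge1$. Assume that $c=\sum\cod\PP(N_i)$ is at most $n$. Consider the natural
map
\[
\varphi:M\longrightarrow Q=\bigoplus_{i=1}^dM/N_i,
\qquad\text{and put}\qquad C=Q/\varphi(M).
\]
The module $Q$ is free of rank $c$. The scheme-theoretic intersection
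$Z=\bigcap\PP(N_i)$ is defined by the linear forms in
$\sum(M/N_i)^\ast=\varphi^\ast(Q^\ast)$, hence by the coordinates of $\varphi$
in any basis of $Q$.

\begin{lem}\label{normal}
The cycles $\PP(N_i)$ meet properly if and only if $C\simeq R/\pi^m$ for some
integer $m\ge0$. In this case there are a basis $x_1,\ldots,x_n$ of $M^\ast$
and a basis of $Q$ in which
\[
\varphi=(x_1,\ldots,x_{c-1},\pi^mx_c).
\]
\end{lem}

\begin{pf}
The elementary divisor theorem gives bases in which
$\varphi=(a_1x_1,\ldots,a_cx_c)$, where $a_1\mid a_2\mid\ldots\mid a_c$ and
each $a_i$ is zero or a power of $\pi$. Then
\[
C\simeq\bigoplus_i R/a_i\qquad\text{and}\qquad Z=V_+(a_1x_1,\ldots,a_cx_c).
\]
Thus $C\simeq R/\pi^m$ if and only if $(a_1,\ldots,a_c)=(1,\ldots,1,\pi^m)$.

If the $a_i$ have this form, then $Z$ is the divisor $\pi^mx_c=0$ on
$V_+(x_1,\ldots,x_{c-1})\simeq\PP_R^{n-c}$, so the intersection is proper. If
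they do not, then $a_c=0$ or $\pi\mid a_{c-1}$. Accordingly $Z$ contains
$V_+(x_1,\ldots,x_{c-1})$ or $V_+(x_1,\ldots,x_{c-2},\pi)$. Since $c\le n$,
these are non-empty of codimension $c-1$, so the intersection is not proper.
\end{pf}

Assume that the intersection is proper. In the coordinates of the lemma, put
\[
H=V_+(x_1,\ldots,x_{c-1},x_c),\qquad S=V_+(x_1,\ldots,x_{c-1},\pi).
\]
Then $H=\PP(\ker\varphi)=\PP(\bigcap N_i)$, and if $m>0$ we have
$S=\PP(\ker\varphi_k)=\PP(\bigcap N_{ik})$.

For $w\in Z$, let $B$ be the local ring of $V_+(x_1,\ldots,x_{c-1})$ at $w$,
and let $t\in B$ be a local equation for $x_c=0$. As $B$ is a domain and
$\pi\ne0$ in $B$, the chain
$B\supset\pi B\supset\ldots\supset\pi^mB\supset\pi^mtB$ shows:
\begin{equation}\label{filt}
\begin{gathered}
\cO_{Z,w}=B/\pi^mtB\ \text{ has a filtration with quotients}\\
\cO_{S,w}\ \text{($m$ times)}\quad\text{and}\quad\cO_{H,w}\ \text{(once)}.
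\end{gathered}
\end{equation}
Here a stalk is zero if $w$ does not lie on the subscheme in question. Taking
lengths at the generic points of $Z$ gives $[Z]=H+mS$. When $m=0$, terms
involving $S$ are to be omitted, and an empty $H$ counts as the zero cycle.

\begin{thm}\label{cycle}
If the cycles $\PP(N_i)$ meet properly and $C\simeq R/\pi^m$, then
\[
\PP(N_1)\cdot\ldots\cdot\PP(N_d)=H+mS .
\]
\end{thm}

\begin{pf}
We show by induction on $d$ that the product is defined and equals $[Z]$. This
is clear for $d=1$. Let $d\ge2$, and mark the objects attached to
$N_1,\ldots,N_{d-1}$ by a prime. Since $C'$ is a quotient of $C$,
Lemma~\ref{normal} shows that the first $d-1$ cycles meet properly. By
induction their product is $[Z']=H'+m'S'$.

Put $Y=\PP(N_d)$, so that $Z=Z'\cap Y$. Each component of $Z'$ is defined by
$c'$ equations, so its intersection with $Y$ is a subscheme of $Z$ defined in
$\PP(M)$ by $c$ equations. By Krull's height theorem the components of this
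intersection have codimension at most $c$. They are therefore components of
$Z$, of codimension exactly $c$. So $[Z']\cdot Y$ is defined and is a
combination of components of $Z$.

Let $w$ be the generic point of a component of $Z$. The coefficient of this
component in $[Z']\cdot Y$ is
\[
\chi(\cO_{H',w},\cO_{Y,w})+m'\chi(\cO_{S',w},\cO_{Y,w})
=\chi(\cO_{Z',w},\cO_{Y,w})=l(\cO_{Z,w}).
\]
The first equality follows from (\ref{filt}) applied to $Z'$. The second is
Lemma~\ref{koszul}: the ring $\cO_{\PP(M),w}$ has dimension $c$, so the $c'$
equations of $Z'$ and the $c-c'$ equations of $Y$ form a system of parameters.
\end{pf}

\section{The Bruhat-Tits building}

Only the vertices and edges of the building $X$ for $PGL(V)$ play a role here.
The vertices are the classes $\{\Lambda\}$ of lattices in $V$ up to
multiplication by $K^\times$. The neighbours of $\{\Lambda\}$ are the classes
of the lattices strictly between $\pi\Lambda$ and $\Lambda$.

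\begin{defi}
For vertices $x$ and $y$, the combinatorial distance $\dist(x,y)$ is the least
number of edges in a path from $x$ to $y$. For a non-empty set $F$ of vertices,
$\dist(x,F)=\min_{y\in F}\dist(x,y)$.
\end{defi}

The next statement is a reformulation of \cite[Lemma 4.2]{we1}.

\begin{lem}\label{ball}
Let $r\ge0$ be an integer. A vertex $y$ satisfies $\dist(\{M\},y)\le r$ if and
only if it has a representative $\Lambda$ with
$\pi^rM\subset\Lambda\subset M$.
\end{lem}

\begin{pf}
The inequality means that there are lattices $M=M_0,M_1,\ldots,M_r$ with
$\pi M_i\subset M_{i+1}\subset M_i$ and $\{M_r\}=y$. Given such a chain, take
$\Lambda=M_r$. Given $\Lambda$, take $M_i=\Lambda+\pi^iM$.
\end{pf}

\section{Intersection indices as distances}

Let $N_1,\ldots,N_d$, $c$, $\varphi$ and $C$ be as in Section 3, now with
$d\ge2$. For the moment we do not assume proper intersection. Put
\[
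L_0=\bigcap_iN_i=\ker\varphi,\qquad
L_j=\bigcap_{i\ne j}N_i\quad(1\le j\le d),\qquad
L=L_1+\ldots+L_d .
\]
The following lemma is the link between the two sides of the formula. For
$a=1$ it is the Chinese remainder criterion for the surjectivity of $\varphi$.

\begin{lem}\label{crt}
For $a\in R$ we have $aM\subset L$ if and only if $aC=0$.
\end{lem}

\begin{pf}
For $1\le j\le d$, regard $Q_j=M/N_j$ as a submodule of $Q$, and let
$\varphi_j:M\to Q_j$ be the quotient map. Then $\varphi=\sum\varphi_j$ and
$L_j=\varphi^{-1}(Q_j)$. We claim that for $u\in M$,
\[
u\in L\iff\varphi_j(u)\in\varphi(M)\ \text{ for all }j .
\]
Indeed, if $u=\sum u_j$ with $u_j\in L_j$, then $\varphi_j(u)=\varphi(u_j)$.
Conversely, if $\varphi_j(u)=\varphi(u_j)$ with $u_j\in M$, then $u_j\in L_j$,
and $u-\sum u_j$ lies in $\ker\varphi\subset L$.

Since $\varphi_j(aM)=aQ_j$, the claim shows that $aM\subset L$ if and only if
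$aQ_j\subset\varphi(M)$ for all $j$. This says that $aC=0$.
\end{pf}

Now assume that $C$ is a torsion module. By Lemma~\ref{normal} this holds for
proper intersections. The modules $L_0,\ldots,L_d$ are kernels of maps from $M$
to free modules, so they are split. Choose any decompositions
$L_j=L_0\oplus L_j'$ for $1\le j\le d$, and put $L_0'=L_0$. All the $L_j'$ are
split in $M$. Since $\varphi$ kills $L_0'$ and embeds $L_j'$ in $Q_j$ for
$j\ge1$, we have $L=L_0'\oplus\ldots\oplus L_d'$. By Lemma~\ref{crt}, $L$ has
full rank. Therefore
\[
F=\bigl\{\{\pi^{e_0}L_0'\oplus\pi^{e_1}L_1'\oplus\ldots\oplus\pi^{e_d}L_d'\}:
e_0,\ldots,e_d\in\Z\bigr\}
\]
is a set of vertices of $X$. For $c<n$ it is the set in
\cite[Theorem 5.2]{we1}. For $c=n$ the map $\varphi$ is injective, so $L_0=0$
and $L_j'=L_j$, and $F$ is the set described in the introduction.

\begin{lem}\label{exponent}
If $C$ is a torsion module, then $\dist(\{M\},F)=\min\{r\ge0:\pi^rC=0\}$.
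\end{lem}

\begin{pf}
Every representative of a vertex in $F$ has the form
$\Lambda=\bigoplus\pi^{e_j}L_j'$. If $\Lambda\subset M$, then
$\pi^{e_j}L_j'\subset M\cap L_{jK}'=L_j'$ for all $j$, so $\Lambda\subset L$.
Thus $L$ is the largest such lattice inside $M$. Lemmas~\ref{ball} and
\ref{crt} now give
\[
\dist(\{M\},F)\le r\iff\pi^rM\subset L\iff\pi^rC=0
\]
for every $r\ge0$.
\end{pf}

We can now prove Theorems 5.1 and 5.2 of \cite{we1}.

\begin{thm}\label{main}
Suppose that $\PP(N_1),\ldots,\PP(N_d)$ meet properly on $\PP(M)$, and put
$c=\sum\cod\PP(N_i)$.

{\rm i)} If $c=n$, then
\[
\langle\PP(N_1),\ldots,\PP(N_d)\rangle=\dist(\{M\},F).
\]

{\rm ii)} If $c<n$, then for every choice of the complements $L_j'$,
\[
\PP(N_1)\cdot\ldots\cdot\PP(N_d)
=\overline{\PP\Bigl(\bigcap_iN_{iK}\Bigr)}
+\dist(\{M\},F)\;\PP\Bigl(\bigcap_iN_{ik}\Bigr),
\]
where the bar denotes closure in $\PP(M)$.
\end{thm}

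\begin{pf}
By Lemma~\ref{normal} we have $C\simeq R/\pi^m$ for some $m\ge0$. Hence
$\dist(\{M\},F)=m$ by Lemma~\ref{exponent}, and the intersection cycle is
$H+mS$ by Theorem~\ref{cycle}.

If $c=n$, then $H$ is empty and $S$ is a $k$-rational point, which gives i).
If $c<n$, then $H=\PP(\bigcap N_i)$ is the closure of its generic fibre
$\PP(\bigcap N_{iK})$, and $S=\PP(\bigcap N_{ik})$ whenever $m>0$. This gives
ii).
\end{pf}

The proof also shows why the cycles must meet properly on all of $\PP(M)$.
Take $n$ hyperplanes with no common point on the generic fibre. Then $C$ is
torsion, and \cite[Theorem 3.4]{we1} says that their intersection number, now
in the sense of Fulton, is the valuation of $\det\varphi$. This is the length
of $C$. By Lemma~\ref{exponent} the distance is still the exponent of $C$, in
agreement with the remark after the proof of \cite[Theorem 5.1]{we1}. Length
and exponent coincide exactly when $C$ is cyclic. So for these hyperplanes, by
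Lemma~\ref{normal}, formula i) holds if and only if the intersection is proper.

\end{document}
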